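# Iterated moments and the iterated invariance principle by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two main theorems of Korepanov, Kosloff and Melbourne on deterministic homogenization: the optimal iterated moment bounds, and the iterated weak invariance principle for uniform families of nonuniformly expanding maps. Both are proved at full strength, including the case of square-integrable return times. The proof combines Taylor's formula with one summation by parts. It uses no martingale approximation, no Burkholder or Rio inequality, and no previously known invariance principle.

## 1. Introduction

### The theorems

Let $(\Lambda,\operatorname{dist})$ be a bounded metric space with a finite Borel measure $\rho$. A nonsingular map $T:\Lambda\to\Lambda$ is *nonuniformly expanding* if there are a set $Y$ of positive measure, an at most countable measurable partition $\alpha$ of $Y$, an integrable function $\tau:Y\to\mathbb Z^+$ constant on each $a\in\alpha$, and constants $\beta>1$, $\eta\in(0,1]$, $C_1\ge1$, such that for all $a\in\alpha$ and $x,y\in a$:

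1. $F=T^\tau$ is a measure-theoretic bijection from $a$ onto $Y$;
2. $\operatorname{dist}(Fx,Fy)\ge\beta\operatorname{dist}(x,y)$;
3. $\operatorname{dist}(T^\ell x,T^\ell y)\le C_1\operatorname{dist}(Fx,Fy)$ for $0\le\ell<\tau(a)$;
4. $\zeta_0=d\rho|_Y/d(\rho|_Y\circ F)$ satisfies $|\log\zeta_0(x)-\log\zeta_0(y)|\le C_1\operatorname{dist}(Fx,Fy)^\eta$.

Let $\mu_Y$ be the absolutely continuous $F$-invariant probability measure. The tower is $\Delta=\{(y,\ell):y\in Y,\ 0\le\ell<\tau(y)\}$. The tower map is $f(y,\ell)=(y,\ell+1)$, where $(y,\tau(y))$ is read as $(Fy,0)$. It preserves $\mu_\Delta=(\mu_Y\times\text{counting})/\int\tau\,d\mu_Y$. The map $\pi(y,\ell)=T^\ell y$ satisfies $\pi\circ f=T\circ\pi$, and we put $\mu=\pi_*\mu_\Delta$.

We write $|\cdot|_q$ for the $L^q$ norm and $\|\cdot\|_\eta$ for the Hölder norm. Vectors and matrices carry the Euclidean norm and inner product, and $x\otimes y=xy^T$. For $v:\Lambda\to\mathbb R^d$ put
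$$S_kv=\sum_{0\le j<k}v\circ T^j,\qquad \mathbb S_kv=\sum_{0\le i<j<k}(v\circ T^i)\otimes(v\circ T^j).$$
We use the same notation for other maps.

**Theorem A** ([KKM, Theorem 2.4]). *Let $\tau\in L^p(\mu_Y)$ with $p\ge2$, and let $v$ be $\eta$-Hölder with $\int v\,d\mu=0$. Then for all $n\ge1$,*
$$\Big|\max_{k\le n}|S_kv|\Big|_{2(p-1)}\le Cn^{1/2}\|v\|_\eta,\qquad \Big|\max_{k\le n}|\mathbb S_kv|\Big|_{p-1}\le Cn\|v\|_\eta^2 .$$
*The constant $C$ depends only, and continuously, on $\operatorname{diam}\Lambda$, $C_1$, $\beta$, $\eta$, $p$ and $|\tau|_p$.*

Nonuniformly expanding maps $T_n:\Lambda_n\to\Lambda_n$ form a *uniform family of order $p$* if $C_1,\beta,\eta$ and a bound on $\operatorname{diam}\Lambda_n$ can be chosen independently of $n$, and the functions $\tau_n^p$ are uniformly integrable.

**Theorem B** ([KKM, Theorem 3.4]). *Let $T_n$ be a uniform family of order $p\ge2$. Let $v_n:\Lambda_n\to\mathbb R^d$ satisfy $\sup_n\|v_n\|_\eta<\infty$ and $\int v_n\,d\mu_n=0$. Then the limits*
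$$\Sigma_n=\lim_{k\to\infty}\frac1k\int S_kv_n\otimes S_kv_n\,d\mu_n,\qquad E_n=\lim_{k\to\infty}\frac1k\int\mathbb S_kv_n\,d\mu_n$$
*exist. If $\Sigma_n\to\Sigma$ and $E_n\to E$, then the processes*
$$Z_n(t)=\big(n^{-1/2}S_{[nt]}v_n,\ n^{-1}\mathbb S_{[nt]}v_n\big)$$
*on $(\Lambda_n,\mu_n)$ converge in law in $D([0,1],\mathbb R^d\times\mathbb R^{d\times d})$ to*
$$Z(t)=\Big(W(t),\ \int_0^tW\otimes dW+Et\Big).$$
*Here $W$ is Brownian motion with covariance $\Sigma$, and the integral is Itô's.*

### Previous proofs

The bound on $S_kv$ goes back to Melbourne and Nicol [MN], and was proved with uniform constants in [KKM18]. Both proofs use Rio's inequality [R]. For a single map, Kelly and Melbourne [KM] proved the iterated invariance principle and bounded $\mathbb S_kv$ in $L^{2(p-1)/3}$. Galton and Melbourne [GM] proved the iterated invariance principle for a single noninvertible map under the $L^1$ Gordin criterion.

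I know of two approaches that reach the optimal moments and treat families.

**Martingales [KKM].** One writes $v\circ\pi=m+\chi\circ f-\chi$, where $m$ generates reverse martingale differences. Theorem A then uses Rio's inequality, a second martingale array, an $L^\infty$ bound on the conditional $p$th moment of $m$, and Burkholder's inequality. Theorem B uses in addition:

- a sharp maximal estimate for $\chi\circ f^k-\chi$;
- a secondary martingale decomposition for the conditional variance of $m$;
- the invariance principle for martingale arrays;
- the Jakubowski–Mémin–Pagès / Kurtz–Protter theorem on convergence of stochastic integrals;
- a time reversal of the discrete and the limiting integrals.

**Functional correlation bounds [F1, F2].** For mixing maps with $\mu_Y(\tau>n)=O(n^{-b})$, $b>2$, Fleming-Vázquez proves a functional correlation bound. He deduces the moment bounds by a weak dependence argument, and finite-dimensional convergence by big and small blocks. This method also covers invertible maps and the endpoint exponent $b-1$, which are not treated here. It does not cover general $\tau\in L^2$.

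### What is new

The difficulty in the martingale approach is that $m$ lies only in $L^p$, whereas the estimates have the homogeneity of a moment of order $2(p-1)$. We never form $m$. We regard $(S_k,\mathbb S_k)$ as a single walk with bounded steps, and apply Taylor's formula to a cutoff function of that walk. The unbounded function $\chi$ then enters only linearly.

The outcome is one tail inequality, Lemma 2. It gives both bounds in Theorem A at once, maxima included, as well as tightness in Theorem B. The same computation with a different test function identifies the limit. None of the tools listed above is needed.

The moment bound holds in the following generality, which I have not found in the literature. Let $f$ be any probability-preserving map. Its transfer operator $L$ is defined by $\mathbb E[w\,L\psi]=\mathbb E[(w\circ f)\,\psi]$ for bounded $w$. Call $\chi\in L^1$ a *corrector* for $\phi$ if
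$$L(\phi+\chi)=\chi .$$

**Theorem C.** *Let $1\le q<\infty$. Suppose that $\phi$ is $\mathbb R^d$-valued, that $|\phi|\le1$, and that $\phi$ has a corrector $\chi\in L^q$. Then for all $N\ge1$,*
$$\Big|\max_{k\le N}|S_k\phi|\Big|_{2q}^2+\Big|\max_{k\le N}|\mathbb S_k\phi|\Big|_q\le C_q\,N\,(1+|\chi|_q),$$
*where $C_q$ depends only, and continuously, on $q$.*

The only dynamical input we quote is bounded distortion and exponential mixing for the uniformly expanding map $F$, stated in (7). For Theorem B we also use the usual tightness criterion and textbook facts about Brownian motion, including Itô's formula.

**Credit for ideas.** Correctors are due to Gordin [G]. Their construction on the tower is from [KKM18] and is reproved in Section 3. The truncation in Section 4 is adapted from [KKM]. Taylor expansion followed by telescoping underlies the work of Rio and Dedecker [R, DR]. Integrating a distributional inequality is in the spirit of Burkholder and Gundy [BG]. The group structure is standard in rough path theory; see [BFH]. The identification of the limit is a form of the Lindeberg and perturbed test function methods [PSV]. Test functions on this group are combined with a corrector, for a continuous-time model, in [ZLW].

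## 2. The tail inequality

In this section $f$ preserves a probability measure $\mathbb P$ on a $\sigma$-algebra $\mathcal F$. Put $\phi_k=\phi\circ f^k$, $\chi_k=\chi\circ f^k$ and $\mathcal F_k=f^{-k}\mathcal F$. The $\sigma$-algebras $\mathcal F_k$ decrease.

**Lemma 1 (summation by parts).** *Let $\phi$ be integrable, with values in a Euclidean space, and let $\chi$ be a corrector for $\phi$. If $H_k$ is bounded and $\mathcal F_k$-measurable for $0\le k\le N$, then*
$$\mathbb E\sum_{k<N}H_{k+1}\cdot\phi_k=\mathbb E\sum_{k<N}(H_k-H_{k+1})\cdot\chi_k+\mathbb E[H_N\cdot\chi_N-H_0\cdot\chi_0].\tag{1}$$

*Proof.* Write $H_{k+1}=w\circ f^{k+1}$. The corrector equation and invariance give $\mathbb E[H_{k+1}\cdot\phi_k]=\mathbb E[H_{k+1}\cdot(\chi_{k+1}-\chi_k)]$. Sum over $k$. ∎

### The walk

Make $G=\mathbb R^d\times\mathbb R^{d\times d}$ a group, with identity $0$, by
$$(x,A)*(y,B)=(x+y,\ A+B+x\otimes y),\qquad (x,A)^{-1}=(-x,\ x\otimes x-A).$$
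Identify $x\in\mathbb R^d$ with $(x,0)$. Put $\|(x,A)\|=\max\{|x|,|A|^{1/2}\}$, and for $s>0$ let $\delta_s$ be the automorphism $(x,A)\mapsto(sx,s^2A)$. Then
$$\|g*g'\|\le\|g\|+\|g'\|,\qquad\|g^{-1}\|\le2\|g\|,\qquad\|\delta_sg\|=s\|g\|.$$
For a smooth function $u$ on $G$, let $Du(g)$ and $D^2u(g)$ be the gradient and the Hessian at $x=0$ of the function $x\mapsto u(x*g)$ on $\mathbb R^d$.

Now let $\phi$ be $\mathbb R^d$-valued with $|\phi|\le1$, and let $\chi$ be a corrector. Set
$$g_{k,l}=\phi_k*\dots*\phi_{l-1}=(S_{l-k}\phi,\ \mathbb S_{l-k}\phi)\circ f^k .$$
Fix $N$, and define $R_k=\max_{k\le j\le N}\|g_{j,N}\|$ and $R=R_0$. Then $R_k$ is $\mathcal F_k$-measurable, $R_N=0$, and $R_{k+1}\le R_k\le R_{k+1}+1$. Since $g_{k,l}=g_{k,N}*g_{l,N}^{-1}$,
$$\max_{0\le k\le l\le N}\|g_{k,l}\|\le3R.\tag{2}$$

**Lemma 2 (tail inequality).** *Let $V_k=1+|\chi_k-\chi_0|$. There is an absolute constant $c$ such that for all $\lambda\ge1$,*
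$$\mathbb P(R>2\lambda)\le\frac c{\lambda^2}\sum_{k<N}\mathbb E\big[V_k\,1_{\{\lambda<R_k\le3\lambda\}}\big].\tag{3}$$

*Proof.* Fix a smooth $b:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$. Let $\Psi(y,B)=1-b(|y|^2)\,b(|B|^2)$. Then $\Psi=0$ on $\{\|g\|\le1\}$, $\Psi=1$ on $\{\|g\|\ge2\}$, and $D\Psi=0$ on both sets. For $|x|\le1$ and every $g=(y,B)$,
$$|\Psi(x*g)-\Psi(g)-x\cdot D\Psi(g)|\le c|x|^2,\qquad|D\Psi(x*g)-D\Psi(g)|\le c|x|.\tag{4}$$
Indeed, both left sides vanish if $|y|>3$. Otherwise $x*g-g=(x,x\otimes y)$ is linear in $x$ and has length at most $4|x|$, so (4) is Taylor's formula.

Run the rescaled walk backwards from time $N$, and stop it once its norm exceeds $2$. That is, put $z_N=0$ and
$$z_k=\begin{cases}(\phi_k/\lambda)*z_{k+1}&\text{if }R_{k+1}\le2\lambda,\\ z_{k+1}&\text{if }R_{k+1}>2\lambda.\end{cases}$$
Then $z_k$ is $\mathcal F_k$-measurable. It equals $\delta_{1/\lambda}g_{k,N}$ in the first case, and $\|z_k\|>2$ whenever $R_k>2\lambda$.

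Put $H_k=D\Psi(z_k)$ and $I_k=1_{\{\lambda<R_k\le3\lambda\}}$. We claim that
$$\big|\Psi(z_k)-\Psi(z_{k+1})-\lambda^{-1}H_{k+1}\cdot\phi_k\big|\le c\lambda^{-2}I_k,\qquad|H_k-H_{k+1}|\le c\lambda^{-1}I_k.\tag{5}$$
There are three cases.

- If $R_{k+1}>2\lambda$, then $z_k=z_{k+1}$ and $H_{k+1}=0$, so both left sides vanish.
- If $R_k\le\lambda$, then $\|z_k\|,\|z_{k+1}\|\le1$, so again both left sides vanish.
- Otherwise $\lambda<R_k\le2\lambda+1\le3\lambda$, and (5) follows from (4).

Since $H_N=0$, we have $H_0=\sum_{k<N}(H_k-H_{k+1})$. So (1) reads
$$\mathbb E\sum_{k<N}H_{k+1}\cdot\phi_k=\mathbb E\sum_{k<N}(H_k-H_{k+1})\cdot(\chi_k-\chi_0).\tag{6}$$
Sum the first inequality of (5) over $k$, using $\Psi(z_N)=0$. Then apply (6) and the second inequality of (5). This gives
$$\mathbb P(R>2\lambda)\le\mathbb E\Psi(z_0)\le c\lambda^{-2}\sum_{k<N}\mathbb E[V_kI_k].\qquad∎$$

**Proof of Theorem C.** Since $q\ge1$, we have $\int_{R_k/3}^{R_k}\lambda^{2q-3}\,d\lambda\le R^{2q-2}\log3$. By (3) and Hölder's inequality,
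$$\begin{aligned}\mathbb E(R/2)^{2q}&\le1+2q\int_1^\infty\lambda^{2q-1}\,\mathbb P(R>2\lambda)\,d\lambda\\&\le1+3qc\sum_{k<N}\mathbb E\big[V_kR^{2q-2}\big]\\&\le1+3qcN\,(1+2|\chi|_q)\,|R|_{2q}^{2q-2}.\end{aligned}$$
The norm $|R|_{2q}$ is finite because $R\le N$. Either $|R|_{2q}\le1$, or we divide by $|R|_{2q}^{2q-2}\ge1$. In both cases
$$|R|_{2q}^2\le4^q\big(1+3qcN(1+2|\chi|_q)\big).$$
By (2), $\max_{k\le N}|S_k\phi|\le3R$ and $\max_{k\le N}|\mathbb S_k\phi|\le9R^2$. ∎

## 3. The corrector on the tower, and Theorem A

For $y\in Y$ and $a\in\alpha$, let $y_a\in a$ be the preimage of $y$ under $F$. The transfer operator of $(F,\mu_Y)$ has the form $Pw(y)=\sum_a\zeta_a(y)w(y_a)$. We use the classical estimates
$$\|\zeta_a\|_\eta\le C\mu_Y(a),\qquad\|P^kw\|_\eta\le C\gamma^k\|w\|_\eta\quad\text{if }\int w\,d\mu_Y=0.\tag{7}$$
Here $C$ and $\gamma\in(0,1)$ depend only, and continuously, on $\operatorname{diam}\Lambda,C_1,\beta,\eta$. See [KKM18, Proposition 2.2] and [KKM19, Corollary 2.4 and Proposition 2.5]. These estimates concern $F$ alone and do not involve $\tau$.

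For a vector-valued function $\psi$ on $\Delta$, define $\psi_{a,\ell}(y)=\psi(y_a,\ell)$ and
$$\|\psi\|_*=\sup_{a\in\alpha,\ \ell<\tau(a)}\|\psi_{a,\ell}\|_\eta .$$
Condition 3 gives $\|v\circ\pi\|_*\le C_1\|v\|_\eta$.

**Lemma 3.** *If $\|\psi\|_*<\infty$ and $\int\psi\,d\mu_\Delta=0$, then $\psi$ has a corrector $\chi$ with*
$$\|\chi_{a,\ell}\|_\eta\le C(1+\ell)\|\psi\|_*,\qquad|\chi|_{p-1}\le C\|\psi\|_*,$$
*where $C$ is as in Theorem A.*

*Proof.* Let $\psi'(y)=\sum_{\ell<\tau(y)}\psi(y,\ell)$. Then $P\psi'=\sum_a\zeta_a\sum_{\ell<\tau(a)}\psi_{a,\ell}$ has mean zero, and $\|P\psi'\|_\eta\le C|\tau|_1\|\psi\|_*$ by (7). By (7) again, $w=\sum_{k\ge1}P^k\psi'$ satisfies $\|w\|_\eta\le C\|\psi\|_*$. Define
$$\chi(y,\ell)=w(y)+\sum_{j<\ell}\psi(y,j).$$
The first bound holds because $y\mapsto y_a$ is a contraction. The second follows from $\int(1+\ell)^{p-1}\,d\mu_\Delta\le\int\tau^p\,d\mu_Y$.

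For $\ell\ge1$ we have $L(\psi+\chi)(y,\ell)=(\psi+\chi)(y,\ell-1)=\chi(y,\ell)$. At the top of the tower, $\psi+\chi$ equals $\psi'+w$. Hence
$$L(\psi+\chi)(y,0)=P(\psi'+w)(y)=w(y)=\chi(y,0).\qquad∎$$

**Proof of Theorem A.** For $v\ne0$, apply Lemma 3 and Theorem C to $\phi=v\circ\pi/\|v\|_\eta$ with $q=p-1$. ∎

## 4. Proof of Theorem B

By scaling, assume $\|v_n\|_\eta\le1$. We work on the $n$th tower with $\mathbb P=\mu_{\Delta_n}$, $\phi=v_n\circ\pi_n$, and the corrector $\chi$ of Lemma 3. We suppress their dependence on $n$. Constants are independent of $n$.

Put $\varepsilon=n^{-1/2}$, so that $Z_n(t)=\delta_\varepsilon g_{0,[nt]}$. By hypothesis,
$$\omega(m):=\sup_n\mathbb E\big[(1+\ell)1_{\{\ell\ge m\}}\big]\le\sup_n\int\tau_n^21_{\{\tau_n>m\}}\,d\mu_{Y_n}\longrightarrow0\quad\text{as }m\to\infty .$$
Since $|\chi|\le C(1+\ell)$, the variables $V_k$ of Lemma 2 are uniformly integrable over all $k$ and $n$.

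We use the standard criterion [B, Theorems 15.1 and 15.5]. As $Z_n(0)=0$, it suffices to prove that the finite-dimensional distributions converge, and that for every $\kappa>0$,
$$\lim_{h\to0}\limsup_{n\to\infty}\mathbb P\Big(\sup_{|t-s|\le h}|Z_n(t)-Z_n(s)|>\kappa\Big)=0.\tag{8}$$

### Step 1. The coefficients

Apply (1) entry by entry, with $H_k$ a coordinate of $\sum_{k\le j<N}\phi_j$. This gives
$$\mathbb E\,\mathbb S_N\phi=N\,\mathbb E[\chi\otimes\phi]-\mathbb E[\chi\otimes S_N\phi].$$
Fix $n$. The variables $S_N\phi/N$ are bounded by $1$ and tend to $0$ in probability by Theorem C, so the last term is $o(N)$. Also
$$S_N\phi\otimes S_N\phi=\mathbb S_N\phi+(\mathbb S_N\phi)^T+\sum_{k<N}\phi_k\otimes\phi_k.$$
Hence the limits exist, with $E_n=\mathbb E[\chi\otimes\phi]$ and $\Sigma_n=\mathbb E[\phi\otimes\phi]+E_n+E_n^T$.

Define the pairs of matrices
$$\psi=\big(\tfrac12\phi\otimes\phi,\ \chi\otimes\phi\big),\qquad\bar\psi=\big(\tfrac12(\Sigma-E-E^T),\ E\big).$$
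The hypotheses on $\Sigma_n$ and $E_n$ say that $\mathbb E\psi\to\bar\psi$ as $n\to\infty$.

### Step 2. Tightness

Fix $\kappa>0$. Use Section 2 with $N=2\lceil hn\rceil$ and $\lambda=\kappa\sqrt n$, for large $n$. The proof of Theorem C gives $\mathbb ER^2\le CN$, so $\mathbb P(R>\lambda)\le Ch/\kappa^2$. Lemma 2 gives
$$\mathbb P(R>2\lambda)\le\frac{Ch}{\kappa^2}\max_{k<N}\mathbb E\big[V_k1_{\{R>\lambda\}}\big].$$
By uniform integrability, $\limsup_n\mathbb P(R>2\lambda)=o(h)$ as $h\to0$.

If $0\le t-s\le h$, then $[ns]$ and $[nt]$ both lie in one of the windows $[jN/2,\ jN/2+N]$ with $0\le j\le1/h$. By (2), stationarity and a union bound,
$$\lim_{h\to0}\limsup_{n\to\infty}\mathbb P\Big(\sup_{0\le t-s\le h}\|Z_n(s)^{-1}*Z_n(t)\|>6\kappa\Big)=0 .$$
Now $|g*g'-g|\le\|g'\|(1+\|g\|+\|g'\|)$, and $\sup_t\|Z_n(t)\|$ is bounded in $L^2$ by Theorem C. As $\kappa$ is arbitrary, (8) follows.

### Step 3. The backward equation of the limit

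The process $Z$ is continuous, and its moments of every order are bounded on $[0,1]$. The increment $Z(s)^{-1}*Z(t)$ is independent of the path up to time $s$, and has the law of $Z(t-s)$.

Fix $\Phi\in C_c^\infty(G)$ and put $u(t,g)=\mathbb E\,\Phi(Z(t)*g)$. The map $g\mapsto Z(t)*g$ is affine with coefficients $O(1+|Z(t)|)$. It takes $g$ into the support of $\Phi$ only if $|g|\le C(1+|Z(t)|)^2$. So $u$ and all its $g$-derivatives are continuous in $(t,g)$, and decay faster than any power of $|g|$, uniformly in $t\in[0,1]$.

In coordinates $g=(y,B)$ we have $D_i=\partial_{y_i}+\sum_ly_l\,\partial_{B_{il}}$. Therefore
$$D_jD_iu=(D^2u+\nabla_Bu)_{ij}.\tag{9}$$
Put $Ku=(D^2u,\ D^2u+\nabla_Bu)$. Differentiate the identity $u(t+h,g)=\mathbb E\,u(t,Z(h)*g)$ at $h=0^+$ using Itô's formula. Since $D^2u$ is symmetric, this gives
$$\partial_tu=\tfrac12\Sigma\cdot D^2u+E\cdot\nabla_Bu=\bar\psi\cdot Ku.\tag{10}$$
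The right side is continuous, so this right derivative is a true derivative.

The operators $D$ and $K$ have polynomial coefficients. So by (10), $u$ is smooth in $(t,g)$, and all its derivatives decay rapidly in $g$. Consequently, if $w$ is any of $u$, $Du$, $Ku$, then $(t,x)\mapsto w(t,x*g)$ and each of its derivatives are bounded on $[0,1]\times\{|x|\le1\}$, uniformly in $g$.

### Step 4. Finite-dimensional distributions

**Claim.** *Uniformly over $N\le n$ and over $\mathcal F_N$-measurable $\xi$ with $|\xi|\le1$,*
$$\mathbb E\big[\xi\,\Phi(\delta_\varepsilon g_{0,N})\big]-\mathbb E[\xi]\;\mathbb E\,\Phi(Z(N/n))\longrightarrow0\quad\text{as }n\to\infty.\tag{11}$$

*Proof.* Let $z_k=\delta_\varepsilon g_{k,N}$, so that $z_k=(\varepsilon\phi_k)*z_{k+1}$. Let $U_k$, $H_k$ and $K_k=(K_k',K_k'')$ be the values of $\xi u$, $\xi Du$ and $\xi Ku$ at $(k/n,z_k)$. They are uniformly bounded and $\mathcal F_k$-measurable. The expression in (11) is $\mathbb E[U_0-U_N]$.

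Taylor's formula at $((k+1)/n,z_{k+1})$, together with (9) and (10), gives
$$\begin{aligned}U_k-U_{k+1}&=\varepsilon H_{k+1}\cdot\phi_k+\tfrac12\varepsilon^2K_{k+1}'\cdot(\phi_k\otimes\phi_k)-\varepsilon^2K_{k+1}\cdot\bar\psi+O(\varepsilon^3),\\(H_k-H_{k+1})\cdot\chi_k&=\varepsilon K_{k+1}''\cdot(\chi_k\otimes\phi_k)+O(\varepsilon^2|\chi_k|),\\K_k-K_{k+1}&=O(\varepsilon).\end{aligned}$$
Sum the first line over $k<N$, apply (1) to its first term, and substitute the second line. Since $N\varepsilon^2\le1$ and $|\chi|_1\le C$,
$$\mathbb E[U_0-U_N]=\varepsilon^2\,\mathbb E\sum_{k<N}K_{k+1}\cdot(\psi\circ f^k-\bar\psi)+O(\varepsilon).\tag{12}$$

For $m\ge1$ let $\tilde\psi=\psi1_{\{\ell<m\}}-\mathbb E[\psi1_{\{\ell<m\}}]$. Lemma 3 gives $\|\psi_{a,\ell}\|_\eta\le C(1+\ell)$, so
$$|\psi-\bar\psi-\tilde\psi|_1\le C\omega(m)+|\mathbb E\psi-\bar\psi|,\qquad\|\tilde\psi\|_*\le Cm .$$
By Lemma 3, $\tilde\psi$ has a corrector of $L^1$ norm at most $Cm$. Then (1) and the third Taylor estimate give
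$$\Big|\mathbb E\sum_{k<N}K_{k+1}\cdot(\tilde\psi\circ f^k)\Big|\le Cm(N\varepsilon+1).$$
Inserting these bounds into (12), we obtain
$$|\mathbb E[U_0-U_N]|\le C\big(m\varepsilon+\omega(m)+|\mathbb E\psi-\bar\psi|\big).$$
Let $n\to\infty$ and then $m\to\infty$. This proves the claim.

Now take $0=t_0<\dots<t_r\le1$, put $k_i=[nt_i]$, and let $\Phi_1,\dots,\Phi_r\in C_c^\infty(G)$ be bounded by $1$. In the product $\prod_i\Phi_i(\delta_\varepsilon g_{k_{i-1},k_i})$, all factors after the first are $\mathcal F_{k_1}$-measurable. Split off the first factor using (11), shift time by stationarity, and repeat. This gives
$$\mathbb E\prod_{i=1}^r\Phi_i\big(Z_n(t_{i-1})^{-1}*Z_n(t_i)\big)\longrightarrow\prod_{i=1}^r\mathbb E\,\Phi_i\big(Z(t_i-t_{i-1})\big).$$
So the group increments of $Z_n$ converge jointly in law to those of $Z$. Multiplication in $G$ is continuous, so the finite-dimensional distributions converge. Together with (8), this proves Theorem B. ∎
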